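# On the Malcev completion of Kähler groups with few relations

Claude

*Autonomous unpublished manuscript*

**Introduction.**

A group is called Kähler if it is the fundamental group of a compact Kähler manifold. Hodge theory produces nonzero products among the degree one cohomology classes of such a group, while a presentation with few relations leaves little room for them. J. Amorós ([A], Thm. 4.6) used this to prove that a Kähler group with one or two defining relations either has finite abelianization, or has the real Malcev algebra of the fundamental group of a compact Riemann surface.

The purpose of this note is to give a short proof of that theorem. The proof in [A] passes from relations to commutators by a computation in the group algebra, based on a theorem of Quillen, and from commutators to cup products by Sullivan's 1-minimal models. It counts the products with the Hodge decomposition of $H^2$, and returns to the Malcev algebra through a desingularization of the Albanese map and a second use of minimal models. Of these tools we keep only the Albanese map and the normalization of a curve.

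In their place we use one remark twice: a homomorphism defined on an algebra with Poincaré duality is injective unless it kills the top class. Applied to an exterior algebra on four generators, it shows that the Albanese map factors through a Riemann surface. Applied to the cohomology of that surface, it lets us match the nilpotent quotients of the two fundamental groups, one central extension at a time. The resulting Theorem 3.2 is also stronger than the original. It allows five relations, which is optimal, and it identifies the torsion-free nilpotent quotients themselves as well as their real Lie algebras.

The route through the Albanese map is that of Amorós, who follows F. Campana ([C]). Our Proposition 1.3 is a form of the theorem of J. Stallings ([St], cf. [D]) used by Campana, and we prove it by a standard lifting argument. That cup products detect the dimension of the Albanese image is due to F. Catanese ([Ca]). The closest later works are those of A. Kasparian and D. Kotschick. Kasparian ([Ka]) counts relations by Hopf's formula, and she already proves the independence of certain products by multiplying them up to the top degree. Her count is made one Hodge type at a time, and in Albanese dimension two it guarantees five products where we obtain six. Kotschick ([Ko1], §2; [Ko2], §4) uses the cohomology of the group to force the Albanese image to be a curve, in particular in the one-relator case, and notes the effect of the map on $H^1$ and $H^2$. Our contribution is to reduce the whole theorem to these elementary steps. The sharp bound of five relations appears to be new.

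One-relator Kähler groups have been classified up to isomorphism ([BM], [Ko2]), as have those of deficiency at least two ([Ko2]). These results rest on the theory of cuts or on $\ell^2$-Betti numbers, and they do not cover all two-relator groups on two or three generators.

In §1 we collect the group theory, and in §2 we study products of holomorphic 1-forms. The theorem is proved in §3. In §4, which is not needed for that proof, we recover the other two restrictions on Kähler groups found in [A].

## §1. Nilpotent quotients and the cohomology of a group

In this section we fix the notation for Malcev algebras, and relate $H^2$ of a group first to its presentations and then to its nilpotent quotients.

Let $G$ be a finitely generated group, with lower central series $\Gamma_1G=G$, $\Gamma_{k+1}G=[\Gamma_kG,G]$. Put $b_i(G)=\dim H^i(G;\mathbb C)$. By a **T-group** we mean a finitely generated torsion-free nilpotent group. The quotient $N_kG$ of $G/\Gamma_{k+1}G$ by its torsion subgroup is a T-group of class at most $k$, and every homomorphism from $G$ to such a group factors uniquely through it. These quotients form a tower

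$$\cdots\longrightarrow N_3G\longrightarrow N_2G\longrightarrow N_1G. \tag{1.1}$$

Each $N_kG$ is, functorially, a lattice in a simply connected nilpotent Lie group ([Ra], Chap. II), whose Lie algebra is denoted $\mathcal L_kG$. The **Malcev algebra** of $G$ is $\mathcal LG=\varprojlim \mathcal L_kG$. By definition it depends only on the tower (1.1).

**Lemma 1.2.** *If $G$ has a presentation with $n$ generators and $s$ relations, then*
$$b_2(G)\le s-n+b_1(G)\le s.$$

*Proof.* Attaching cells of dimension at least 3 to the presentation complex gives a $K(G,1)$ with one vertex, $n$ edges and $s$ two-cells. Its cellular coboundary $\mathbb C^n\to\mathbb C^s$ has rank $n-b_1(G)$, and $H^2(G;\mathbb C)$ is a subspace of the cokernel. ∎

**Proposition 1.3** (cf. [St]). *Let $\varphi\colon G\to\Pi$ be a homomorphism of finitely generated groups such that $\varphi^*$ is bijective on $H^1(\,\cdot\,;\mathbb Z)$ and injective on $H^2(\,\cdot\,;\mathbb Z)$. Then $\varphi$ induces isomorphisms $N_kG\cong N_k\Pi$ for all $k$.*

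*Proof.* By the universal property of $N_k$, it suffices to show that composition with $\varphi$ is a bijection $\operatorname{Hom}(\Pi,N)\to\operatorname{Hom}(G,N)$ for every T-group $N$. Such a group has a central series with infinite cyclic factors ([Ro], 5.2.20). We use induction on its length, starting from the trivial group. So let
$$0\longrightarrow\mathbb Z\longrightarrow N\longrightarrow N'\longrightarrow 1$$
be a central extension, with class $e\in H^2(N';\mathbb Z)$, and assume the claim for $N'$.

A homomorphism $\rho$ from any group $B$ to $N'$ lifts to $N$ exactly when the pulled back extension splits, that is, when $\rho^*e=0$. In that case $\operatorname{Hom}(B,\mathbb Z)=H^1(B;\mathbb Z)$ acts simply transitively on the lifts, by pointwise multiplication.

By induction, every homomorphism $G\to N'$ equals $\rho\varphi$ for a unique $\rho\colon\Pi\to N'$. Since $\varphi^*$ is injective on $H^2$, the map $\rho$ lifts if and only if $\rho\varphi$ does. Since $\varphi^*$ is bijective on $H^1$, composition with $\varphi$ takes the lifts of $\rho$ bijectively to those of $\rho\varphi$. This is the claim for $N$. ∎

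## §2. Products of holomorphic 1-forms

Here we show that a single nonzero product of holomorphic 1-forms forces a whole exterior algebra into the cohomology (Prop. 2.4).

From now on $X$ is a connected compact Kähler manifold of dimension $d$, with Kähler form $\kappa$ and fundamental group $G$. We write $c\colon X\to K(G,1)$ for the classifying map, which induces an isomorphism on $H^1$. Let $\Omega$ be the space of holomorphic 1-forms on $X$, and let $q=\dim\Omega$. Until §4, all we need from Hodge theory is that these forms are closed and that

$$H^1(X;\mathbb C)=\Omega\oplus\bar\Omega \tag{2.1}$$

([V], Chap. 6). In particular $b_1(G)=2q$.

Let $\beta=\omega_1\wedge\dots\wedge\omega_m$ with $\omega_j\in\Omega$. If $\beta$ is not identically zero, then

$$[\beta\wedge\bar\beta]\ne0\quad\text{in } H^{2m}(X;\mathbb C). \tag{2.2}$$

Indeed, $i^{m^2}\beta\wedge\bar\beta\wedge\kappa^{d-m}$ is a nonnegative multiple of the volume form, positive wherever $\beta\neq0$. Its integral is therefore nonzero. As $\kappa$ is closed, Stokes' theorem shows that $\beta\wedge\bar\beta$ is not exact.

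Say that a graded $\mathbb C$-algebra $R=R^0\oplus\dots\oplus R^t$ has **Poincaré duality** if $\dim R^t=1$ and all the pairings $R^j\times R^{t-j}\to R^t$ are nondegenerate. Our two examples are the exterior algebra of a finite-dimensional vector space and the cohomology of a compact Riemann surface.

**Lemma 2.3.** *Let $R$ have Poincaré duality. A homomorphism of graded algebras $R\to S$ that is nonzero on $R^t$ is injective.*

*Proof.* The kernel is a homogeneous ideal, and by duality every nonzero homogeneous ideal contains $R^t$. ∎

**Proposition 2.4.** *Let $\omega_1,\dots,\omega_m\in\Omega$ have nonzero wedge product, and let $V\subset H^1(X;\mathbb C)$ be spanned by them and their conjugates. Then the cup product map $\bigwedge V\to H^*(X;\mathbb C)$ is injective, and $b_2(G)\ge\binom{2m}{2}$.*

*Proof.* By (2.1) we have $\dim V=2m$, and by (2.2) the map is nonzero on $\bigwedge^{2m}V$. So it is injective by Lemma 2.3. Since $V$ lies in the image of the ring homomorphism $c^*$, the image of $\bigwedge^2V$ lies in $c^*H^2(G;\mathbb C)$. ∎

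## §3. Kähler groups with at most five relations

We now prove the main theorem, after recalling two textbook facts.

By (2.1), integration maps $H_1(X;\mathbb Z)/\text{torsion}$ isomorphically onto a lattice in the dual space $\Omega^\vee$. The quotient $A$ is the **Albanese torus**, and integration from a base point defines the holomorphic **Albanese map** $\alpha\colon X\to A$ ([V], Chap. 12). By construction, $\alpha^*$ is bijective on $H^1(\,\cdot\,;\mathbb Z)$, and in linear coordinates on $A$ the components of $d\alpha$ form a basis of $\Omega$.

The second fact does not involve the Kähler condition.

**Proposition 3.1** (see [GR], Chaps. 8 and 10). *Let $h\colon X\to Y$ be a nonconstant holomorphic map of complex manifolds, with $X$ compact and connected. If $dh$ has rank at most one everywhere, then $h$ factors holomorphically through a compact connected Riemann surface.*

Indeed, $h(X)$ is an irreducible compact analytic curve by Remmert's proper mapping theorem, and a holomorphic map from a connected manifold onto such a curve lifts to its normalization.

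**Theorem 3.2.** *Let $G$ be a Kähler group that has a finite presentation with at most five relations or, more generally, satisfies $b_2(G)\le5$. Then either $G$ has finite abelianization, or there are a compact Riemann surface $C$ of genus $\frac12b_1(G)$ and a homomorphism $G\to\pi_1C$ inducing isomorphisms $N_kG\cong N_k\pi_1C$ for all $k$. In the second case*
$$\mathcal LG\cong\mathcal L\pi_1C .$$

*Proof.* Write $G=\pi_1X$ as in §2. By Lemma 1.2, $b_2(G)\le5$ under either hypothesis. If $q=0$ the abelianization is finite, so assume $q>0$.

Since $\binom42=6$, Proposition 2.4 shows that any two holomorphic 1-forms on $X$ have zero wedge product. Thus $\alpha$ is nonconstant and $d\alpha$ has rank at most one. By Proposition 3.1, $\alpha$ factors as
$$X\overset{f}{\longrightarrow}C\longrightarrow A$$
with $C$ a compact Riemann surface. All classes in $H^1(X;\mathbb Z)$ and all forms in $\Omega$ are pulled back from $A$, and hence from $C$.

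Choose a holomorphic 1-form $\eta$ on $C$ with $f^*\eta\neq0$. By (2.2) we have $f^*[\eta\wedge\bar\eta]\ne0$. By Lemma 2.3, $f^*$ is injective on $H^*(C;\mathbb C)$, and so also on the torsion-free group $H^*(C;\mathbb Z)$. Therefore $f^*$ is bijective on $H^1(\,\cdot\,;\mathbb Z)$ and injective on $H^2(\,\cdot\,;\mathbb Z)$.

In particular $C$ has genus $q\ge1$, so it is a $K(\pi_1C,1)$. Hence $f^*=c^*\varphi^*$, where $\varphi\colon G\to\pi_1C$ is induced by $f$. As $c^*$ is bijective on $H^1$, the map $\varphi^*$ is bijective on $H^1$ and injective on $H^2$. Proposition 1.3 completes the proof. ∎

*Remark 3.3.* Suppose $\alpha(X)$ has dimension $m$. Then some $m$ holomorphic 1-forms have nonzero wedge product. By 1.2 and 2.4, every presentation of $G$ with $n$ generators and $s$ relations satisfies
$$s-n+b_1(G)\ge m(2m-1).$$
This improves the bound $m(m-1)+1$ of [A], Prop. 4.5. Equality holds for the usual presentation of $\mathbb Z^{2m}$.

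*Examples 3.4.*

(i) Five cannot be replaced by six. The group $\mathbb Z^4$ is the fundamental group of a complex torus and has a presentation with six relations. Its Malcev algebra is abelian of dimension 4. The only surface group with $b_1=4$ is that of genus 2, which maps onto a free group of rank 2 and so has a nonabelian Malcev algebra.

(ii) Let $G=\langle x,y,z,t\,;\,[x,y][z,t]^2\rangle$. The kernel of the commutator map $\bigwedge^2\mathbb Z^4\to\Gamma_2N_2G$ is generated by $x\wedge y+2\,z\wedge t$, which has Pfaffian $2$. For the surface group of genus 2 the corresponding generator has Pfaffian $\pm1$. So the groups $N_2$ differ, although the real algebras $\mathcal L_2$ agree. Theorem 3.2 shows that $G$ is not Kähler, in accordance with [BM].

## §4. Two-step quotients and nonfibered Kähler groups

We end by deducing from §2 the remaining restrictions of [A], namely Thm. 3.3, Prop. 5.7 and Cor. 5.8 there. They concern the number
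$$\gamma=\dim\,(\Gamma_2G/\Gamma_3G)\otimes\mathbb R .$$

Let $r$ be the rank of the cup product $\bigwedge^2H^1(X;\mathbb C)\to H^2(X;\mathbb C)$. The following formula is well known (cf. [Su]).

**Lemma 4.1.** $\gamma=\binom{2q}{2}-r$.

*Proof.* The five-term exact sequence of $1\to\Gamma_2G\to G\to G^{\mathrm{ab}}\to1$ begins with an isomorphism on $H^1$, so it reduces to
$$0\longrightarrow\operatorname{Hom}(\Gamma_2G/\Gamma_3G,\mathbb C)\longrightarrow H^2(G^{\mathrm{ab}};\mathbb C)\longrightarrow H^2(G;\mathbb C).$$
The middle term is $\bigwedge^2H^1(G;\mathbb C)$, and the last map is the cup product. This map has rank $r$, because $c^*$ is injective on $H^2$: one obtains $K(G,1)$ from $X$ by attaching cells of dimension at least 3. ∎

**Corollary 4.2.** *If $G$ is Kähler, the Lie algebra $(\Gamma_1G/\Gamma_2G\oplus\Gamma_2G/\Gamma_3G)\otimes\mathbb R$ is not isomorphic to that of a free group of rank $n\ge1$.*

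*Proof.* Otherwise $2q=n>0$ and $\gamma=\binom n2$, so $r=0$. This contradicts (2.2) for $m=1$. ∎

Call $X$ **nonfibered** if it has no nonconstant holomorphic map to a compact Riemann surface of genus at least 2. The Castelnuovo–de Franchis theorem (see [Ca]) says that on such an $X$, any two linearly independent holomorphic 1-forms have nonzero wedge product.

**Proposition 4.3.** *If $X$ is nonfibered, then $r\ge6q-7$. Consequently $\gamma\le\binom{2q}2-(6q-7)$, and every presentation of $G$ with $n$ generators and $s$ relations has $s\ge n+4q-7$.*

*Proof.* The first inequality is trivial for $q\le1$, so let $q\ge2$. We use the classical dimension count (cf. [BPV], Chap. IV). The decomposable tensors form closed algebraic cones, of dimension $2q-3$ in each of $\bigwedge^2\Omega$ and $\bigwedge^2\bar\Omega$, and of dimension $2q-1$ in $\Omega\otimes\bar\Omega$.

The cup product kills no nonzero point of these cones. For a tensor built from two independent forms, this follows from Castelnuovo–de Franchis and Proposition 2.4 with $m=2$. For a multiple of $\omega\otimes\bar\omega$, it is (2.2).

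By the projective dimension theorem, a linear map whose kernel meets a closed algebraic cone only at $0$ has rank at least the dimension of the cone. The three images lie in the distinct Hodge summands $H^{2,0}$, $H^{0,2}$ and $H^{1,1}$. Hence
$$r\ge2(2q-3)+(2q-1)=6q-7.$$
The other assertions follow from Lemma 4.1 and from $r\le b_2(G)\le s-n+2q$. ∎
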